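\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{numex}[prop]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\pr}{\mathrm{p}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Jac}{Jac}

\title{Foliations and integration of Poisson homogeneous spaces}
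\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bursztyn, Iglesias-Ponte and Lu that Poisson homogeneous spaces are integrable. If $M$ is a Poisson homogeneous space of $G$, the Hamiltonian vector fields of $M$ lift to $M\times G^*$ and span a regular foliation there. Leafwise paths of this foliation form a groupoid integrating $M$. The argument uses neither Dirac structures nor Drinfeld doubles, and the topology of $G$ and of the stabilizers plays no role. The same foliation also gives an explicit Hausdorff symplectic groupoid over $M$, lying in a symplectic leaf of $M\times G^*\times M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A Poisson manifold $(M,\pi)$ is \emph{integrable} when its cotangent Lie algebroid $T^*_\pi M$ comes from a Lie groupoid. That groupoid can be chosen with simply connected source fibers, and it is then a symplectic groupoid over $(M,\pi)$ \cite{MX}. Integrability can fail \cite{We}, and the obstructions were determined by Crainic and Fernandes \cite{CF1,CF2}.

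A \emph{Poisson homogeneous space} \cite{Dr2} of a Poisson Lie group $(G,\pi_G)$ is a Poisson manifold $(M,\pi)$ with a transitive $G$-action for which the action map $G\times M\to M$ is Poisson. Lu and Weinstein \cite{LW1} integrated $G$ itself, and further cases were treated in \cite{BCST,FI,Lu2}. The general case is due to Bursztyn, Iglesias-Ponte and Lu \cite{BIL}.

\smallskip
\noindent{\bf Theorem.} {\it If $(G,\pi_G)$ is a Poisson Lie group, connected or not, then all its Poisson homogeneous spaces are integrable.}
\smallskip

The proof in \cite{BIL} writes $M=G/H$ and pulls $\pi$ back to a Dirac structure on $G$. Through Drinfeld's classification, the pullback is identified with the action Lie algebroid of a lagrangian sub-algebra of the double. This algebroid is integrated with the help of a Lie group integrating the double, and the result is divided by $H\times H$. These steps need hypotheses on $G$ and $H$, which are removed by passing to components and coverings. \'Alvarez \cite{Alv1} extended the method to Dirac homogeneous spaces, again by pulling back and taking a quotient. For a recent construction of symplectic groupoids from Poisson actions, by fibered products over the double, see \cite[\S3]{Alv3}.

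The proof given here works on $M$ directly. The transpose of the infinitesimal action,
\[
\mu\colon T^*_\pi M\to\g^*,
\]
is a Lie algebroid morphism, and \emph{transitivity says exactly that $\mu$ is injective on each fiber}. Hence the vector fields $(\pi^\sharp\alpha,\mu(\alpha)^\rt)$, for $\alpha\in\Omega^1(M)$, span a regular foliation of $M\times G^*$, however singular $\pi$ may be. Paths in its leaves, taken up to homotopy and right translation, integrate $T^*_\pi M$. The complete argument is in \S\ref{s:fol} and \S\ref{s:main}. It relies on two textbook facts: Lie's third theorem and the existence of the monodromy groupoid of a foliation.

Both halves of the argument have precedents. The morphism property of $\mu$ is well known \cite{Xu,Lu1,FI}. The passage from the foliation to the groupoid is a special case of the construction by which Moerdijk and Mr\v{c}un integrate Lie sub-algebroids \cite[\S3.2]{MM1}; see also the criterion by complete actions in \cite{CF2,Alv2}. We prove both in full. Moreover, the pullback of $\mu$ to $G$ is essentially the morphism of \cite[Proposition 8]{Mein}, which is used in \cite[\S3.1]{BIL}. Our contribution is the observation that, on $M$ itself, the injectivity of $\mu$ already settles the problem. We have not found it in the literature.

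The last two sections are not needed for the theorem. In \S\ref{s:explicit} we write down a Hausdorff symplectic groupoid over every Poisson homogeneous space, without the assumptions made for the explicit construction in \cite[\S6.4]{BIL}. This is a second proof of the theorem, which uses neither monodromy groupoids nor \cite{MX}. In \S\ref{s:further} we treat some non-transitive actions and the homogeneous spaces of $\mathcal{LA}^\vee$-Lie groups.

\medskip
\noindent{\bf Notation and conventions}:
Manifolds are real and smooth. As in \cite{BIL}, the space of arrows of a Lie groupoid $\G\rightrightarrows M$ need not be Hausdorff. We write $\s$ and $\tg$ for source and target. The Lie algebroid $\mathrm{Lie}(\G)$ is $\Ker(\dif\s)|_M$, with anchor $\dif\tg$ and with the bracket of right-invariant vector fields.

This applies to Lie groups too. Thus, if $u^\rt$ and $u^\lt$ denote the right- and left-invariant vector fields defined by $u$, then $[u^\rt,v^\rt]=[u,v]^\rt$. For a left action on $M$, the generators $u_M|_x=\frac{d}{d\epsilon}\big|_{0}\exp(\epsilon u)x$ satisfy $[u_M,v_M]=[u,v]_M$.

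On a Poisson manifold we put $\{f,h\}=\pi(\dif f,\dif h)$ and $X_f=\pi^\sharp(\dif f)=\{f,\cdot\}$. The Lie algebroid $T^*_\pi M$ has anchor $\pi^\sharp$, and its bracket is determined by $[\dif f,\dif h]=\dif\{f,h\}$.

\section{Integrations of Lie algebroids via foliations}\label{s:fol}

In this section $A$ is a Lie algebroid over $M$ with anchor $\rho$, and $\fk$ is a finite-dimensional Lie algebra. We assume given a smooth fiber-wise linear map $\mu\colon A\to\fk$ satisfying
\begin{gather}
\mu([a,b])=\rho(a)\,\mu(b)-\rho(b)\,\mu(a)+[\mu(a),\mu(b)],\qquad a,b\in\Gamma(A),\label{eq:MC}\\
\Ker\rho\cap\Ker\mu=0.\label{eq:inj}
\end{gather}
In \eqref{eq:MC}, vector fields act on $\fk$-valued functions by differentiation. The equation says that $\mu$ is a Lie algebroid morphism. By the Leibniz rule, the difference of its two sides is $C^\infty(M)$-bilinear, so it is enough to check it on sections that span each fiber.

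\subsection{The foliation}
By Lie's third theorem, there is a Lie group $K$ with Lie algebra $\fk$. Let $K$ act on $M\times K$ by right multiplication on the second factor. Each $a\in\Gamma(A)$ defines a $K$-invariant vector field on $M\times K$,
\[
\widehat a|_{(x,k)}=\big(\rho(a|_x),\ \mu(a|_x)^\rt|_k\big).
\]

\begin{lem}\label{lem:F}
One has $[\widehat a,\widehat b]=\widehat{[a,b]}$. The vector fields $\widehat a$ span a $K$-invariant involutive sub-bundle $F\subset T(M\times K)$, and $a|_x\mapsto\widehat a|_{(x,k)}$ is an isomorphism $A_x\to F_{(x,k)}$.
\end{lem}

\begin{proof}
Expanding $\mu(a)$ and $\mu(b)$ in a basis of $\fk$ gives
\[
[\widehat a,\widehat b]=\Big([\rho(a),\rho(b)],\ \big(\rho(a)\mu(b)-\rho(b)\mu(a)+[\mu(a),\mu(b)]\big)^\rt\Big),
\]
which is $\widehat{[a,b]}$ by \eqref{eq:MC}. The linear map $a|_x\mapsto\widehat a|_{(x,k)}$ is injective by \eqref{eq:inj}. So $F$ has constant rank, and the rest follows.
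\end{proof}

\subsection{The groupoid}
We recall the monodromy groupoid of a regular foliation $F$ on a manifold $N$ (\cite{Ph}, \cite[\S5.2]{MM2}). Consider paths in the leaves, up to homotopy within a leaf with fixed end points. Their classes form a Lie groupoid $\Mon(F)\rightrightarrows N$ under concatenation. On the source fiber over $p$, the end point map is the universal covering of the leaf through $p$. A smooth Lie group action on $N$ that preserves $F$ induces a smooth action on $\Mon(F)$ by automorphisms. We write $\gamma'*\gamma$ for $\gamma$ followed by $\gamma'$.

\begin{prop}\label{prop:int}
If $\mu\colon A\to\fk$ satisfies \eqref{eq:MC} and \eqref{eq:inj}, then $A$ is the Lie algebroid of a Lie groupoid with simply connected source fibers.
\end{prop}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:F}, and let $\G\subset\Mon(F)$ consist of the classes of paths that start on $M\times\{e\}$. The source map of $\Mon(F)$ is a submersion, so $\G$ is a submanifold. For $\gamma\in\G$ running from $(x,e)$ to $(y,k)$, put
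\[
\s(\gamma)=x,\qquad \tg(\gamma)=y,\qquad J(\gamma)=k.
\]
Then $\s\colon\G\to M$ is a submersion. If $\s(\gamma')=y$, the translated path $\gamma'k$ starts where $\gamma$ ends, and we define
\[
\gamma'\cdot\gamma=(\gamma'k)*\gamma .
\]
This product is associative, since both bracketings of $\gamma''\cdot\gamma'\cdot\gamma$ equal $(\gamma''k'k)*(\gamma'k)*\gamma$, where $k'=J(\gamma')$. The units are the constant paths, and the inverse of $\gamma$ is the reverse of $\gamma k^{-1}$. All these operations are smooth, so $\G\rightrightarrows M$ is a Lie groupoid.

The end point map $E=(\tg,J)\colon\G\to M\times K$ restricts on $\s^{-1}(x)$ to the universal covering of the leaf through $(x,e)$. Hence each $\widehat a$ has a unique lift through $E$ to a vector field $\widetilde a$ tangent to the $\s$-fibers. By Lemma \ref{lem:F}, $[\widetilde a,\widetilde b]=\widetilde{[a,b]}$, and $a\mapsto\widetilde a|_M$ defines a vector bundle isomorphism $A\to\Ker(\dif\s)|_M$. Since $E(\gamma'\cdot\gamma)=E(\gamma')J(\gamma)$ and $\widehat a$ is $K$-invariant, $\widetilde a$ is right-invariant. Finally, $\dif\tg(\widetilde a)=\rho(a)$. Thus $A\cong\mathrm{Lie}(\G)$.
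\end{proof}

\section{Integrability of Poisson homogeneous spaces}\label{s:main}

Let $(G,\pi_G)$ be a Poisson Lie group with Lie algebra $\g$. Since $\pi_G$ vanishes at $e$, the formula
\[
[\dif_e\phi,\dif_e\psi]=\dif_e\{\phi,\psi\}_G,\qquad\phi,\psi\in C^\infty(G),
\]
gives a well-defined bracket on $\g^*$, which inherits the Jacobi identity from $\{\cdot,\cdot\}_G$. For an action of $G$ on a Poisson manifold $(M,\pi)$, define
\begin{equation}\label{eq:mu}
\mu\colon T^*M\to\g^*,\qquad\langle\mu(\alpha),u\rangle=\alpha(u_M),\quad u\in\g .
\end{equation}

\begin{lem}\label{lem:mu}
If the action map $G\times M\to M$ is Poisson, then $\mu\colon T^*_\pi M\to\g^*$ satisfies \eqref{eq:MC}.
\end{lem}

\begin{proof}
For $f\in C^\infty(M)$ write $f(gx)=f_x(g)=f^g(x)$, so that $\mu(\dif f|_x)=\dif_ef_x$. The hypothesis reads
\[
\{f,h\}(gx)=\{f_x,h_x\}_G(g)+\{f^g,h^g\}(x).
\]
Put $g=\exp(\epsilon u)$ and differentiate at $\epsilon=0$:
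\[
u_M\{f,h\}=\langle[\mu(\dif f),\mu(\dif h)],u\rangle+X_f(u_Mh)-X_h(u_Mf).
\]
This is \eqref{eq:MC} for $a=\dif f$ and $b=\dif h$, paired with $u$. Exact $1$-forms span each fiber of $T^*M$, so \eqref{eq:MC} holds in general.
\end{proof}

We can now prove the theorem of \S\ref{s:intro}.

\begin{them}\label{thm:main}
A Poisson homogeneous space $(M,\pi)$ of an arbitrary Poisson Lie group is integrable.
\end{them}

\begin{proof}
The action is transitive, so $u\mapsto u_M|_x$ maps $\g$ onto $T_xM$ for every $x$. Its transpose $\mu\colon T_x^*M\to\g^*$ is therefore injective, which gives \eqref{eq:inj}. Lemma \ref{lem:mu} gives \eqref{eq:MC}, and Proposition \ref{prop:int} applies.
\end{proof}

\section{Explicit integrations}\label{s:explicit}

Let $(M,\pi)$ be a Poisson homogeneous space of $(G,\pi_G)$, of dimension $n$. Let $G^*$ be the connected and simply connected Lie group with Lie algebra $\g^*$, and let $F$ be the foliation of $M\times G^*$ given by Lemmas \ref{lem:F} and \ref{lem:mu}. We show that, if one keeps only the end points of the leafwise paths, one obtains a Hausdorff symplectic groupoid. Two further standard facts are used.

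\begin{enumerate}
\item[(a)] (\cite{Dr1,LW2}) The group $G^*$ has a multiplicative Poisson structure $\pi_*$ such that $\dif_e\{\phi,\psi\}_*=-[\dif_e\phi,\dif_e\psi]$ in $\g$. (Either sign is possible, and this one suits our conventions.) Multiplicativity implies that $\pi_*|_e=0$, that inversion sends $\pi_*$ to $-\pi_*$, and that for $\xi\in\g^*$ the bivector field $\Lie_{\xi^\rt}\pi_*$ is right-invariant. Its value at $e$ is $(v,w)\mapsto-\langle\xi,[v,w]\rangle$, for $v,w\in\g$.
\item[(b)] (\cite{St}, \cite[Chapter 4]{CFM}) An orbit $S$ of the Hamiltonian flows on a Poisson manifold $P$ is an immersed submanifold, whose tangent spaces are spanned by the Hamiltonian vector fields $X_a$. It has a symplectic form with $i_{X_a}\omega=\dif a|_S$. Any smooth map into $P$ with image in $S$ is smooth as a map into $S$.
\end{enumerate}

\subsection{A Poisson structure on $M\times G^*\times M$}
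Let $P=M\times G^*\times M$, with projections $\tg,J,\s$ to the three factors, in this order. It is a Lie groupoid over $M$ with product $(z,k',y)(y,k,x)=(z,k'k,x)$. Take dual bases $\{u_i\}$ of $\g$ and $\{\xi_i\}$ of $\g^*$, and abbreviate $(u_i)_M$ to $u_i$. With the superscripts $\tg$ and $\s$ marking the first and last factor, set
\begin{equation}\label{eq:Pi}
\Pi=\pi^{\tg}+\pi_*-\pi^{\s}+\sum_i\big(u_i^{\tg}\wedge\xi_i^\rt+u_i^{\s}\wedge\xi_i^\lt\big),
\end{equation}
where $X\wedge Y=X\otimes Y-Y\otimes X$. The inversion of $P$ sends $\Pi$ to $-\Pi$.

For $f\in C^\infty(M)$ and $\phi\in C^\infty(G^*)$, the Hamiltonian vector fields of $\tg^*f$, $\s^*f$ and $J^*\phi$ at $(y,k,x)$ are, respectively,
\begin{align}
R_f&=\big(X_f|_y,\ \mu(\dif f|_y)^\rt|_k,\ 0\big),\notag\\
L_f&=\big(0,\ \mu(\dif f|_x)^\lt|_k,\ -X_f|_x\big),\label{eq:ham}\\
V_\phi&=\Big(-\sum_i(\xi_i^\rt\phi)(k)\,u_i|_y,\ X_\phi|_k,\ -\sum_i(\xi_i^\lt\phi)(k)\,u_i|_x\Big).\notag
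\end{align}
Note that $R_f=(\widehat{\dif f},0)$, and that $R_f$ is right-invariant on the groupoid $P$.

\begin{lem}\label{lem:Pi}
The bivector field $\Pi$ is Poisson.
\end{lem}

\begin{proof}
The expression
\[
\Jac(a,b,c)=\big([X_a,X_b]-X_{\{a,b\}}\big)c=\{a,\{b,c\}\}-\{\{a,b\},c\}-\{b,\{a,c\}\}
\]
is a trivector field on $P$. So it suffices to evaluate it on functions pulled back from the three factors. It is invariant under inversion, which exchanges $\s$ and $\tg$. This leaves four cases.

First, $\Jac(\tg^*f,\tg^*h,\cdot)=[R_f,R_h]-R_{\{f,h\}}$, which vanishes by Lemma \ref{lem:F}. Second, $\Jac(\tg^*f,\s^*h,\cdot)=[R_f,L_h]$. This vanishes because $R_f$ does not involve $x$, $L_h$ does not involve $y$, and left- and right-invariant vector fields commute. Third, $\Jac$ vanishes on three functions on $G^*$, since $\pi_*$ is Poisson.

Finally, omitting pullbacks, we have $\{f,\phi\}=\sum_i(u_if)(\xi_i^\rt\phi)$ for $f$ on the first factor and $\phi$ on $G^*$. The Leibniz rule then gives
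\[
\Jac(f,\phi,\psi)=\sum_i(u_if)\,(\Lie_{\xi_i^\rt}\pi_*)(\dif\phi,\dif\psi)+\sum_{i,j}(u_iu_jf-u_ju_if)(\xi_i^\rt\phi)(\xi_j^\rt\psi).
\]
Fix $k\in G^*$, and put $v=\sum_i(\xi_i^\rt\phi)(k)u_i\in\g$ and $w=\sum_i(\xi_i^\rt\psi)(k)u_i\in\g$. By (a), the first sum equals $-[v,w]_Mf$. The second equals $[v,w]_Mf$.
\end{proof}

\begin{rem}
Formula \eqref{eq:Pi} is of the mixed product type studied by Lu and Mouquin \cite{LM1}, and closely related Poisson groupoids appear in \cite{EV,LMY}. The idea of finding a symplectic groupoid in the symplectic leaf through the units of a Poisson groupoid appears in \cite{LM2}, for double Bruhat cells.\hfill$\diamond$
\end{rem}

\subsection{The symplectic leaf through the units}
Write $p\sim q$ when $p,q\in M\times G^*$ lie on the same leaf of $F$, and define
\[
\HH=\{(y,k,x)\in P\mid (y,k)\sim(x,e)\}.
\]

\begin{them}\label{thm:explicit}
The set $\HH$ is a sub-groupoid of $P$. Over each connected component of $M$, it is an open subset of a symplectic leaf of $(P,\Pi)$. With the manifold structure and symplectic form of these leaves, $\HH$ is a Hausdorff symplectic groupoid integrating $(M,\pi)$.
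\end{them}

\begin{proof}
The relation $\sim$ is $G^*$-invariant. So $(z,k')\sim(y,e)$ and $(y,k)\sim(x,e)$ imply $(z,k'k)\sim(x,e)$ and $(x,k^{-1})\sim(y,e)$. Hence $\HH$ is a sub-groupoid. The components of $M$ are Poisson homogeneous spaces of the identity component of $G$, so we may assume that $M$ is connected.

\emph{The leaf.} Let $\Delta=\{(x,e,x)\mid x\in M\}$ be the manifold of units. Along $\Delta$, formulas \eqref{eq:ham} give
\[
V_\phi=-(v_M,0,v_M)\quad\text{with } v=\dif_e\phi,\qquad R_f-L_f=(X_f,0,X_f).
\]
By transitivity, the $V_\phi$ span $T\Delta$. So $\Delta$ lies in a single symplectic leaf $(S,\omega)$. The $R_f$ span an $n$-dimensional subspace of $\Ker(\dif\s)$ at each point, and $TS|_\Delta$ is the direct sum of this subspace and $T\Delta$. Hence $\dim S=2n$. Also $\omega$ pulls back to zero on $\Delta$, because $i_{V_\phi}\omega=\dif(J^*\phi)$ and $J$ is constant on $\Delta$.

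\emph{Openness.} At every point of $S$, the vectors $\dif\s(V_\phi)$ span the tangent space of $M$. So $\s|_S$ is a submersion with $n$-dimensional fibers, and the $R_f$ span the tangent spaces of these fibers. The connected component of $(x,e,x)$ in its fiber is therefore its orbit under the flows of the $R_f$, which is $\HH\cap\s^{-1}(x)$. Since $\Delta$ is a section of the submersion $\s|_S$, it follows that $\HH$ contains a neighborhood of $\Delta$ in $S$. The flows of the $R_f$ preserve $\HH$ and reach any of its points from $\Delta$. So $\HH$ is open in $S$.

\emph{The Lie groupoid.} By (b), the structure maps of $P$ restrict to smooth maps for $\HH$. Thus $\HH$ is a Lie groupoid with connected source fibers. It is Hausdorff because it injects continuously into $P$. The $R_f$ are right-invariant, and they satisfy $[R_f,R_h]=R_{\{f,h\}}$ and $\dif\tg(R_f)=X_f$. Hence $\dif f\mapsto R_f$ identifies $T_\pi^*M$ with $\mathrm{Lie}(\HH)$. The map $\tg$ is Poisson by \eqref{eq:Pi}.

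\emph{Multiplicativity.} On the manifold $\HH^{(2)}$ of composable pairs, with product $m$ and projections $\pr_1,\pr_2$, consider the closed $2$-form
\[
\Omega=m^*\omega-\pr_1^*\omega-\pr_2^*\omega .
\]
The fibers of $\pr_2$ are connected, and their tangent spaces are spanned by the vector fields $(R_f,0)$. Right-invariance of $R_f$ gives
\[
i_{(R_f,0)}\Omega=m^*\tg^*\dif f-\pr_1^*\tg^*\dif f=0 .
\]
So $\Omega$ is the pullback of a form by $\pr_2$. That form is recovered by restricting $\Omega$ to the section $g\mapsto(1_{\tg(g)},g)$. The restriction is zero because $\omega$ vanishes on $\Delta$. Hence $\Omega=0$.
\end{proof}

\begin{numex}
Let $\pi_G=0$, so that $G^*$ is the vector group $\g^*$. If $\pi=0$, the leaves of $F$ are the cosets of $\mu(T_x^*M)$ in $\{x\}\times\g^*$, and $\HH\cong T^*M$. Suppose instead that $M$ is connected and symplectic, and that $u_M=X_{\langle\nu,u\rangle}$ for a map $\nu\colon M\to\g^*$. Then $\mu(\dif f)=-X_f\nu$, so the leaves of $F$ are the level sets of $(y,\xi)\mapsto\xi+\nu(y)$. In this case $\HH=\{(y,\nu(x)-\nu(y),x)\}$ is the pair groupoid of $M$.\hfill$\diamond$
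\end{numex}

\section{Further applications}\label{s:further}

Condition \eqref{eq:inj} is weaker than injectivity of $\mu$. We give two consequences.

\subsection{Actions transverse to the symplectic leaves}

\begin{them}
Suppose that $(M,\pi)$ carries a Poisson action of a Poisson Lie group such that $T_xM=\pi^\sharp(T_x^*M)+\{u_M|_x\mid u\in\g\}$ for all $x\in M$. Then $(M,\pi)$ is integrable.
\end{them}

\begin{proof}
The annihilators of the two summands are $\Ker\pi^\sharp$ and $\Ker\mu$, so the hypothesis is \eqref{eq:inj}. Apply Lemma \ref{lem:mu} and Proposition \ref{prop:int}.
\end{proof}

\subsection{Homogeneous spaces of $\mathcal{LA}^\vee$-Lie groups}
We recall the Lie algebroids in question from \cite{Mein} and \cite[\S3]{BIL}. Let $\fd$ be a Lie algebra that is the vector space direct sum of two sub-algebras $\g$ and $\fk$. Let $G$ be a Lie group with Lie algebra $\g$, acting on $\fd$ by automorphisms $\Ad_g$ that extend its adjoint representation. Assume that $\frac{d}{d\epsilon}\big|_0\Ad_{\exp(\epsilon u)}=-[u,\cdot]$ on $\fd$ for $u\in\g$; the sign reflects our conventions. For $a\in\fd$ write
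\[
\Ad_ga=\lambda_a(g)+\kappa_a(g),\qquad\lambda_a(g)\in\g,\quad\kappa_a(g)\in\fk .
\]
The dressing action of $\fd$ on $G$ is $\rho(a)|_g=-\lambda_a(g)^\rt|_g$.

Let $H\subset G$ be a closed subgroup with Lie algebra $\h$, and let $\fl\subset\fd$ be an $H$-invariant sub-algebra containing $\h$. These data define a Lie algebroid $B=(\fl/\h)\times_HG$ over $G/H$. Its sections are the maps $a\colon G\to\fl$ with $a(gh^{-1})=\Ad_ha(g)$, modulo the $\h$-valued ones. Its anchor and bracket are induced by those of the action Lie algebroid $\fl\ltimes G$. The next result is the more general integrability theorem of \cite[\S3.3]{BIL}.

\begin{them}
The Lie algebroid $B$ is integrable.
\end{them}

\begin{proof}
We begin with the computation behind \cite[Proposition 8]{Mein}. For $a,b\in\fl$, the derivative of $g\mapsto\Ad_gb$ along $\rho(a)$ is $[\lambda_a,\lambda_b+\kappa_b]$. Hence $\rho(a)\kappa_b$ is the $\fk$-component of $[\lambda_a,\kappa_b]$. Taking the $\fk$-component of $\Ad_g[a,b]=[\Ad_ga,\Ad_gb]$, we get
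\[
\kappa_{[a,b]}=\rho(a)\kappa_b-\rho(b)\kappa_a+[\kappa_a,\kappa_b].
\]
So $(a,g)\mapsto\kappa_a(g)$ satisfies \eqref{eq:MC} on $\fl\ltimes G$. This map is $H$-invariant and vanishes for $a\in\h$. It therefore descends to a map $\mu\colon B\to\fk$ satisfying \eqref{eq:MC}.

If $\kappa_a(g)=0$, then $a\in\g$ and $\rho(a)|_g=-a^\lt|_g$. This vector projects to zero in $T(G/H)$ only when $a\in\h$. So \eqref{eq:inj} holds, and Proposition \ref{prop:int} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alv1} D. \'Alvarez, \emph{Integrability of quotients in Poisson and Dirac geometry}, Pacific J. Math. 311 (2021); arXiv:1910.06164.

\bibitem{Alv2} D. \'Alvarez, \emph{Complete Lie algebroid actions and the integrability of Lie algebroids}, arXiv:2011.11823.

\bibitem{Alv3} D. \'Alvarez, \emph{Lagrangian structures, $r$-matrices and Poisson brackets}, arXiv:2611.22832.

\bibitem{BCST} F. Bonechi, N. Ciccoli, N. Staffolani and M. Tarlini, \emph{On the integration of Poisson homogeneous spaces}, J. Geom. Phys. 58 (2008), 1519--1529.

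\bibitem{BIL} H. Bursztyn, D. Iglesias-Ponte and J.-H. Lu, \emph{Dirac geometry and integration of Poisson homogeneous spaces}, arXiv:1905.11453.

\bibitem{CF1} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{CF2} M. Crainic and R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.

\bibitem{CFM} M. Crainic, R. L. Fernandes and I. M\u{a}rcu\c{t}, \emph{Lectures on Poisson geometry}, Grad. Stud. Math. 217, Amer. Math. Soc., 2021.

\bibitem{Dr1} V. G. Drinfeld, \emph{Hamiltonian structures on Lie groups, Lie bialgebras and the geometric meaning of the classical Yang--Baxter equations}, Soviet Math. Dokl. 27 (1983), 68--71.

\bibitem{Dr2} V. G. Drinfeld, \emph{On Poisson homogeneous spaces of Poisson--Lie groups}, Theoret. and Math. Phys. 95 (1993), 524--525.

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Geometry and classification of solutions of the classical dynamical Yang--Baxter equation}, Comm. Math. Phys. 192 (1998), 77--120.

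\bibitem{FI} R. L. Fernandes and D. Iglesias Ponte, \emph{Integrability of Poisson--Lie group actions}, Lett. Math. Phys. 90 (2009), 137--159.

\bibitem{Lu1} J.-H. Lu, \emph{Poisson homogeneous spaces and Lie algebroids associated to Poisson actions}, Duke Math. J. 86 (1997), 261--304.

\bibitem{Lu2} J.-H. Lu, \emph{A note on Poisson homogeneous spaces}, Contemp. Math. 450 (2008), 173--198.

\bibitem{LM1} J.-H. Lu and V. Mouquin, \emph{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017), 5919--5976.

\bibitem{LM2} J.-H. Lu and V. Mouquin, \emph{Double Bruhat cells and symplectic groupoids}, Transform. Groups 23 (2018), 765--800.

\bibitem{LMY} J.-H. Lu, V. Mouquin and S. Yu, \emph{Configuration Poisson groupoids of flags}, Int. Math. Res. Not. (2023).

\bibitem{LW1} J.-H. Lu and A. Weinstein, \emph{Groupo\"ides symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 951--954.

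\bibitem{LW2} J.-H. Lu and A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990), 501--526.

\bibitem{MX} K. Mackenzie and P. Xu, \emph{Integration of Lie bialgebroids}, Topology 39 (2000), 445--467.

\bibitem{Mein} E. Meinrenken, \emph{Dirac actions and Lu's Lie algebroid}, Transform. Groups 22 (2017), 1081--1124.

\bibitem{MM1} I. Moerdijk and J. Mr\v{c}un, \emph{On integrability of infinitesimal actions}, Amer. J. Math. 124 (2002), 567--593.

\bibitem{MM2} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge Stud. Adv. Math. 91, Cambridge Univ. Press, 2003.

\bibitem{Ph} J. Phillips, \emph{The holonomic imperative and the homotopy groupoid of a foliated manifold}, Rocky Mountain J. Math. 17 (1987), 151--165.

\bibitem{St} P. Stefan, \emph{Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. 29 (1974), 699--713.

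\bibitem{We} A. Weinstein, \emph{Symplectic groupoids and Poisson manifolds}, Bull. Amer. Math. Soc. 16 (1987), 101--104.

\bibitem{Xu} P. Xu, \emph{On Poisson groupoids}, Internat. J. Math. 6 (1995), 101--124.

\end{thebibliography}

\end{document}
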